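# A short proof that the volume elements of a marked configuration space are the mixed Poisson measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, Kondratiev, Lytvynov and Us [1, Theorem 3.3] characterize the mixed marked Poisson measures by an integration by parts formula. We give a short, self-contained proof that uses no Gibbs theory. The printed statement omits a non-degeneracy assumption on the density, and we show that it is false without one. We prove the theorem whenever the uniqueness asserted in [1, Lemma 3.2] holds. We also prove that uniqueness under the hypothesis used in the unmarked theory.

## 1. Setting and statement

Let $X$ be a connected non-compact Riemannian manifold with volume $\nu$. Let $M$ be a connected homogeneous space of a Lie group $G$, with a smooth positive measure $\lambda$. Put $Y=X\times M$, and write $\hat\Lambda=\Lambda\times M$ for $\Lambda\subset X$. Fix a measure $\sigma=q\,\nu\otimes\lambda$ (called $\tilde\sigma$ in [1]) such that $q>0$ a.e., $\sigma(Y)=\infty$, and $\sigma(\hat K)<\infty$ for compact $K$. We write $\sigma(f)=\int f\,d\sigma$, and likewise for other measures.

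**Vector fields.** Let $\mathfrak a$ be the set of pairs $a=(v,u)$, where $v$ is a vector field on $X$ and $u:X\to\operatorname{Lie}(G)$, both smooth and compactly supported. Put $\operatorname{supp}a=\operatorname{supp}v\cup\operatorname{supp}u\subset X$. We regard $a$ as the vector field
$$(x,m)\mapsto\Big(v(x),\ \tfrac{d}{dt}\Big|_{t=0}e^{tu(x)}m\Big)$$
on $Y$, and write $a\varphi$ for the derivative of $\varphi$ along it. These fields span every tangent space of $Y$. Set
$$\beta_a=\frac{aq}{q}+\operatorname{div}_{\nu\otimes\lambda}a,\qquad D_a\varphi=a\varphi+\beta_a\varphi .$$
We fix any finite Borel version of $\beta_a$ that vanishes outside $(\operatorname{supp}a)\times M$.

The standing assumptions (3.13) and (3.14) of [1] say that, over compact subsets of $X$, the function $\sqrt q$ is in $H^{1,2}$ and $\operatorname{div}a$ is in $L^1(\sigma)$. By Cauchy–Schwarz they imply
$$q\in W^{1,1}_{\rm loc}(Y),\qquad \beta_a\in L^1(\sigma)\quad(a\in\mathfrak a).\tag{S}$$
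The theorem needs only this consequence. Since $qD_a\varphi=\operatorname{div}(\varphi qa)$, we have
$$\sigma(D_a\varphi)=0\qquad(\varphi\in C_c^\infty(Y)).\tag{1}$$

**Configurations.** Let $\Omega$ be the space of sets $\omega\subset Y$ whose points, called particles, have distinct positions in $X$, with finitely many over each compact set. Its $\sigma$-algebra is generated by the counting variables. Write
$$N_\Lambda=\#(\omega\cap\hat\Lambda),\qquad \langle\varphi,\omega\rangle=\sum_{y\in\omega}\varphi(y).$$

Let $\mathfrak D$ be the space of smooth functions on $Y$ that are supported over a compact subset of $X$ and are bounded together with their iterated derivatives along $\mathfrak a$. A *cylinder function* is $F=g(\langle\varphi_1,\omega\rangle,\dots,\langle\varphi_l,\omega\rangle)$ with $\varphi_j\in\mathfrak D$ and $g\in C_b^\infty(\mathbb R^l)$. Put
$$\nabla_aF=\sum_j\partial_jg\cdot\langle a\varphi_j,\omega\rangle,\qquad \mathcal D_aF=\nabla_aF+\langle\beta_a,\omega\rangle F .$$

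A probability measure $\mu$ on $\Omega$, with expectation $\mathbb E$, is a *volume element* if $N_K$ and $\langle\beta_a,\omega\rangle$ are integrable for all compact $K$ and all $a$, and
$$\mathbb E\,\mathcal D_aF=0\quad\text{for all }a\in\mathfrak a\text{ and all cylinder functions }F.\tag{2}$$
By the product rule, this is exactly the class $(\mathrm{IbP})^{\tilde\sigma}$ of [1].

**Non-degeneracy.** Let $U\subset X$ be open and relatively compact. A finite positive measure $\xi$ on $\hat U$ is a *solution* if $\beta_a\in L^1(\xi)$ and $\xi(D_a\varphi)=0$ for all $\varphi\in\mathfrak D$ and all $a$ supported in $U$. Call $U$ *good* if every solution is a multiple of $\sigma|_{\hat U}$. Consider two conditions.

- **(A)** $|\nabla q|/q\in L^1_{\rm loc}(Y,\nu\otimes\lambda)$.
- **(U)** The good sets form a base for the topology of $X$.

Condition (A) holds, for example, if $q$ is locally bounded away from zero. Lemma 2 below shows that (A) implies (U).

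> **Theorem 1.** Assume (S), and assume (A) or merely (U). A probability measure $\mu$ on $\Omega$ is a volume element if and only if
> $$\mu=\int_{[0,\infty)}\pi_{z\sigma}\,\kappa(dz)$$
> for a probability measure $\kappa$ with finite mean. Here $\pi_{z\sigma}$ is the Poisson measure with intensity $z\sigma$.

In [1, Lemma 3.2] the uniqueness in (U) is asserted to follow from the standing assumptions. Section 6 shows that both that lemma and the printed theorem can fail under those assumptions. Theorem 1 covers every density for which the lemma is true, in every dimension and for every $M$, with no additional assumption on $\mu$.

## 2. Previous work and what is new

The unmarked theorem is due to Albeverio, Kondratiev and Röckner. They gave an analytic proof for the Riemannian volume [2, Theorem 3.2] and a probabilistic proof for general densities [3, Theorem 4.1]. Röckner's survey [10, Theorem 2.2 and Remark 2.3(i)] records (A) as a sufficient hypothesis and refers to those papers for the hard implication.

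Kondratiev, Lytvynov and Us treated $M=\mathbb R_+$ in [6, §3.3]. The proof in [1] is a reference to that argument, and I know no other proof of the marked theorem. Marks add a difficulty: $\mathfrak a$ is not closed under multiplication by functions of the mark, so test functions cannot be absorbed into the vector field.

The probabilistic route conditions on the configuration outside a region and on the number of particles inside, and identifies $\mu$ as a canonical Gibbs measure. It then invokes the classification of free canonical Gibbs measures by Nguyen–Zessin [8] and Georgii [4]. This outline is from my recollection of those proofs.

The contributions here are as follows.

1. **A direct proof.** We test (2) on a single family of functions and pass to a binomial-to-Poisson limit. There is no conditioning on the exterior, no disintegration, no Gibbs specification and no classification theorem.
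2. **An elementary uniqueness argument.** The one-particle uniqueness reduces to the identity (6).
3. **A correction.** We give a counterexample to the statement as printed.

The individual tools are classical. Fixing the particle number and separating particles by disjoint open sets are standard devices, which I associate with [3, 6]. Particle-number sectors are also used in the recent paper [9]. The limit in Step 4 is the familiar passage from mixed binomial to mixed Poisson processes; see [5]. We prove each of these steps in full.

## 3. Volume elements are mixed Poisson measures

Assume (U) and let $\mu$ be a volume element. Fix $n\ge1$ and a non-empty, connected, relatively compact open set $\Lambda\subset X$. Define a finite symmetric measure on $\hat\Lambda^n$ by
$$J(f)=\mathbb E\Big[\mathbf 1_{\{N_\Lambda=n\}}\sum f(y_1,\dots,y_n)\Big],$$
where the sum runs over the $n!$ orderings of $\omega\cap\hat\Lambda$. Steps 1–3 show that $J$ is a multiple of $\sigma^{\otimes n}$.

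**Step 1: fix the number of particles.** If $a$ is supported in $\Lambda$, then every cylinder function $F$ satisfies
$$\mathbb E\big[\mathbf 1_{\{N_\Lambda=n\}}\mathcal D_aF\big]=0.\tag{3}$$

To see this, take $\chi_k\in C_c^\infty(\Lambda)$, equal to $1$ near $\operatorname{supp}a$, with $\chi_k\to\mathbf 1_\Lambda$ pointwise. Regard $\chi_k$ as a function on $Y$. Take $\theta\in C_c^\infty(\mathbb R)$ equal to $1$ at $n$ and to $0$ at all other integers.

Since $a\chi_k=0$, applying (2) to $\theta(\langle\chi_k,\omega\rangle)F$ gives $\mathbb E[\theta(\langle\chi_k,\omega\rangle)\mathcal D_aF]=0$. As $\mathcal D_aF$ is integrable, dominated convergence gives (3).

**Step 2: put $n$ particles in $n$ disjoint sets.** Let $U_1,\dots,U_n\subset\Lambda$ be disjoint good sets. Let $\varphi_i\in\mathfrak D$ vanish outside $\hat U_i$, and let $a$ be supported in $U_1$. Apply (3) to
$$F=\prod_{i=1}^n\langle\varphi_i,\omega\rangle .$$
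This is allowed because the factors are bounded on $\{N_\Lambda=n\}$, so the polynomial can be cut off without changing $\mathcal D_aF$ on that event. Since $a\varphi_i=0$ for $i\ge2$,
$$\mathcal D_aF=\Big(\langle a\varphi_1,\omega\rangle+\langle\beta_a,\omega\rangle\langle\varphi_1,\omega\rangle\Big)\prod_{i\ge2}\langle\varphi_i,\omega\rangle .$$

This vanishes unless every $\hat U_i$ is occupied. On $\{N_\Lambda=n\}$, each $\hat U_i$ then contains exactly one particle $y_i$, and the first factor equals $D_a\varphi_1(y_1)$. Therefore
$$J(D_a\varphi_1\otimes\varphi_2\otimes\dots\otimes\varphi_n)=0.\tag{4}$$

Fix $\varphi_2,\dots,\varphi_n\ge0$ and consider the measure $\xi(h)=J(h\otimes\varphi_2\otimes\dots\otimes\varphi_n)$ on $\hat U_1$. The same one-particle observation gives
$$\xi(|\beta_a|)\le\mathbb E|\langle\beta_a,\omega\rangle|\prod_{i\ge2}\|\varphi_i\|_\infty<\infty .$$
Multiplying $\varphi\in\mathfrak D$ by a cutoff in $C_c^\infty(U_1)$ that equals $1$ near $\operatorname{supp}a$ does not change $D_a\varphi$. So (4) says that $\xi$ is a solution, and hence a multiple of $\sigma$.

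Consequently, for non-zero $\varphi_i\ge0$ in $C_c^\infty(\hat U_i)$, the ratio
$$\frac{J(\varphi_1\otimes\dots\otimes\varphi_n)}{\sigma(\varphi_1)\cdots\sigma(\varphi_n)}$$
does not depend on $\varphi_1$. By symmetry it depends on none of the $\varphi_i$. Thus $J=c\,\sigma^{\otimes n}$ on the box $\hat U_1\times\dots\times\hat U_n$, for some constant $c$.

**Step 3: the constants agree.** Let $\Delta$ be the set of $n$-tuples of distinct points of $\Lambda$. By (U), it is covered by products $U_1\times\dots\times U_n$ as above. Overlapping boxes have the same constant, because $\sigma$ charges every non-empty open set. Hence $c$ is a locally constant symmetric function on $\Delta$.

- If $\dim X\ge2$, then $\Delta$ is connected. Indeed, a finite set does not disconnect $\Lambda$, so the points can be moved one at a time.
- If $\dim X=1$, then $\Lambda$ is an interval. The increasing tuples form a connected set, and every tuple in $\Delta$ is a permutation of an increasing one.

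In both cases $c$ is constant. Both $J$ and $\sigma^{\otimes n}$ are carried by the tuples with distinct positions, and countably many boxes cover these. So $J=c\,\sigma^{\otimes n}$ on $\hat\Lambda^n$. In other words:

> $(*)$ Given $N_\Lambda=n$, the configuration in $\hat\Lambda$ is distributed as $n$ independent points with law $\sigma|_{\hat\Lambda}/\sigma(\hat\Lambda)$.

**Step 4: let the region grow.** Choose connected, relatively compact open sets $\Lambda_k\uparrow X$. Put $s_k=\sigma(\hat\Lambda_k)$ and $Z_k=N_{\Lambda_k}/s_k$, so that $s_k\to\infty$.

By $(*)$ we have $\mathbb EN_{\Lambda_1}=s_1\mathbb EZ_k$. Thus all the $Z_k$ have the same finite mean, and their laws are tight. A subsequence converges in law to a probability measure $\kappa$ on $[0,\infty)$, which has finite mean by Fatou's lemma.

Let $f:Y\to[0,1]$ be Borel and supported over a compact set. For large $k$, $(*)$ gives
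$$\mathbb E\prod_{y\in\omega}(1-f(y))=\mathbb E\Big(1-\frac{\sigma(f)}{s_k}\Big)^{s_kZ_k}.$$
For fixed $t\ge0$, we have $(1-t/s_k)^{s_kz}\to e^{-tz}$ uniformly in $z\ge0$. Passing to the limit along the subsequence,
$$\mathbb E\prod_{y\in\omega}(1-f(y))=\int e^{-z\sigma(f)}\,\kappa(dz).\tag{5}$$
With $f=1-e^{-h}$, this says that $\mu$ and $\int\pi_{z\sigma}\,\kappa(dz)$ have the same Laplace functional. They are therefore equal. ∎

## 4. One-particle uniqueness

**Lemma 2.** *Under (S) and (A), every connected, relatively compact open set $U\subset X$ is good.*

*Proof.* Let $\xi$ be a solution. Since $\hat U$ is connected, it suffices to show that $\xi$ is a multiple of $\sigma$ near each point.

Choose a coordinate ball $O\subset\hat U$ around the point, and fields $a_1,\dots,a_d\in\mathfrak a$ supported in $U$ that form a frame on $O$. Write $\partial_j=\sum_ic_{ji}a_i$ with smooth coefficients, and put $b_j=\sum_iD_{a_i}c_{ji}$. Then
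$$\partial_j\varphi+b_j\varphi=\sum_iD_{a_i}(c_{ji}\varphi)\qquad(\varphi\in C_c^\infty(O)).$$
The vector $b=(b_j)$ is locally integrable for $\xi$ and for $\sigma$. By (A), it is also locally integrable for Lebesgue measure. The definition of a solution and (1) now give
$$\nabla\xi=b\,\xi,\qquad\nabla\sigma=b\,\sigma$$
as distributions on $O$.

In particular $\nabla\xi$ is a Radon measure. So for $O'\Subset O$ and small $h$,
$$|\xi(\varphi(\cdot+h)-\varphi)|\le C|h|\,\|\varphi\|_\infty\qquad(\varphi\in C_c^\infty(O')).$$
Hence the mollifications of $\xi$ converge to $\xi$ locally in total variation, and $\xi$ has a Lebesgue density $w\ge0$.

Let $r$ be the Lebesgue density of $\sigma$, which is positive a.e. Then $w,r\in W^{1,1}_{\rm loc}(O)$, with $\nabla w=bw$ and $\nabla r=br$. For $\varepsilon>0$ the chain rule gives
$$\nabla\frac{w}{w+r+\varepsilon}=\frac{\varepsilon w}{(w+r+\varepsilon)^2}\,b.\tag{6}$$
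The right side is bounded by $|b|\in L^1_{\rm loc}$ and tends to $0$ a.e. as $\varepsilon\downarrow0$. By dominated convergence, $w/(w+r)$ has zero distributional gradient. It is therefore a constant, necessarily less than $1$, and so $w$ is a constant multiple of $r$. ∎

## 5. Mixed Poisson measures are volume elements

This direction uses neither (A) nor (U).

We first extend (1) to every bounded smooth $\varphi$ whose first derivatives along $\mathfrak a$ are bounded. By linearity we may take $a=(v,0)$ or $a=(0,u)$. In either case $a$ has a complete flow $\Phi_t$ on $Y$.

Take $\eta_k\in C_c^\infty(Y)$ with $0\le\eta_k\le1$ and $\eta_k\to1$ pointwise, and put $\zeta_k=\int_0^1\eta_k\circ\Phi_t\,dt\in C_c^\infty(Y)$. Then $\zeta_k\to1$ and $a\zeta_k=\eta_k\circ\Phi_1-\eta_k\to0$, pointwise and boundedly. All integrands below vanish outside $(\operatorname{supp}a)\times M$, which has finite measure. Hence
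$$0=\sigma(D_a(\zeta_k\varphi))=\sigma(\zeta_kD_a\varphi)+\sigma(\varphi\,a\zeta_k)\longrightarrow\sigma(D_a\varphi).$$

Now let $\mu=\int\pi_{z\sigma}\,\kappa(dz)$, where $\bar z=\int z\,\kappa(dz)<\infty$. Then
$$\mathbb EN_K=\bar z\,\sigma(\hat K)<\infty,\qquad \mathbb E|\langle\beta_a,\omega\rangle|\le\bar z\,\sigma(|\beta_a|)<\infty .$$
Given $F$ and $a$, choose a relatively compact open $\Lambda$ over which $a$ and the functions defining $F$ are supported. If $y_1,\dots,y_n$ are the particles in $\hat\Lambda$, then
$$\mathcal D_aF=\sum_{i=1}^nD_a^{(i)}F(\{y_1,\dots,y_n\}),$$
where $D_a^{(i)}$ acts on the variable $y_i$. Poisson measures satisfy $(*)$ by construction, and hence so does $\mu$. By the extension of (1), the $i$-th term integrates to zero in $y_i$. This proves (2) and completes the proof of Theorem 1. ∎

Formula (5) determines the Laplace transform of $\kappa$, so $\kappa\mapsto\mu$ is an affine bijection. The extreme volume elements are therefore exactly the measures $\pi_{z\sigma}$ with $z\ge0$. This is [1, Corollary 3.1].

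## 6. Non-degeneracy cannot be dropped

Take $X=\mathbb R$, $M=G=S^1$ with Haar measure, and $q(x,m)=x^2$. Then $q>0$ a.e., $\sqrt q=|x|$ is locally in $H^{1,2}$, and $\lambda$ is invariant. All the assumptions of [1, Theorem 3.3] hold.

Let $\tau=\mathbf 1_{\{x>0\}}\sigma$. Its density $q_+=\max(x,0)^2$ is $C^1$ and satisfies $aq_+=q_+\,aq/q$ a.e. So $\tau$ satisfies (1) with the same operators $D_a$, and $\beta_a\in L^1(\tau)$.

The argument of Section 5 applies verbatim to $\tau$ and shows that $\pi_\tau$ is a volume element for $\sigma$. Its mean measure $\tau$ is not a multiple of $\sigma$, so it is not a mixture of the $\pi_{z\sigma}$. The restriction of $\tau$ to $(-1,1)\times S^1$ also contradicts [1, Lemma 3.2].

## Appendix: the second quantization identity

The other principal result of [1] identifies the Dirichlet operator of $\pi_\sigma$ with a second quantization [1, Theorem 6.2]. It also has a short proof, independent of Theorem 1. We use the standing assumptions of [1], without (A) or (U). Expectations are now taken under $\pi_\sigma$.

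Let $H$ denote the one-particle Dirichlet operator on $C_c^\infty(Y)$, and also its Friedrichs extension. It is a second-order differential operator with coefficients in $L^2_{\rm loc}(\sigma)$ and no zeroth-order term. It satisfies $\sigma(H\varphi)=0$ for $\varphi\in C_c^\infty(Y)$.

Let $\mathcal P$ consist of the functions $g(\langle\varphi_1,\omega\rangle,\dots,\langle\varphi_l,\omega\rangle)$, where $\varphi_j\in C_c^\infty(Y)$ and $g$ is smooth with all derivatives polynomially bounded. By the chain rule, the operator of [1, §5.2] is
$$H^\Omega F(\omega)=\sum_{y\in\omega}H_yF,$$
that is, $H$ applied to each particle in turn. This function lies in $L^2(\pi_\sigma)$: it is bounded by a polynomial in some $N_\Lambda$ times $1+\langle h,\omega\rangle$, with $h\in L^2(\sigma)$ compactly supported. Integrating one particle at a time, as in Section 5, gives $\mathbb EH^\Omega F=0$.

**Proposition 3.** *Identify $L^2(\pi_\sigma)$ with Fock space by the chaos expansion. Then $H^\Omega$ agrees on $\mathcal P$ with the second quantization $d\Gamma(H)$, and its Friedrichs extension is $d\Gamma(H)$.*

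*Proof.* By [7, Theorem 1.3], the chaos kernels of any $F\in L^2(\pi_\sigma)$ are
$$f_n(y_1,\dots,y_n)=\frac1{n!}\sum_{S\subset\{1,\dots,n\}}(-1)^{n-|S|}\,\mathbb EF_S,\qquad F_S(\omega)=F\Big(\omega+\sum_{i\in S}\delta_{y_i}\Big).$$
For $F\in\mathcal P$ we have $F_S\in\mathcal P$ and $f_n\in C_c^\infty(Y^n)$. Separating the old particles from the added ones gives
$$(H^\Omega F)_S=H^\Omega(F_S)+\sum_{i=1}^nH_{y_i}F_S .$$
The first term has mean zero, so the kernels of $H^\Omega F$ are $\sum_iH_{y_i}f_n$.

Each $f_n$ is a $C^2$ limit of sums of tensor products supported in a fixed compact set. It therefore lies in the domain of the $n$-particle part of $d\Gamma(H)$, which acts on it as $\sum_iH_{y_i}$. Since $H^\Omega F\in L^2(\pi_\sigma)$, we get $F\in\operatorname{Dom}d\Gamma(H)$ and $d\Gamma(H)F=H^\Omega F$.

Finally, $\mathcal P$ contains the finite tensors over $C_c^\infty(Y)$, which correspond to polynomials. These are a form core for $d\Gamma(H)$, because $C_c^\infty(Y)$ is a form core for $H$. So the closed forms agree. Cutting off $g$ shows that starting from $g\in C_b^\infty$ gives the same closure. ∎
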